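\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\lra}{\leftrightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Eventual monotonicity in percolation]{Eventual monotonicity of the two-point function of percolation away from criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Bernoulli bond percolation on $\Z^d$, the probability that the origin is connected to $(n,0,\ldots,0)$ is conjectured to decrease with $n$. Below the critical point, Ornstein--Zernike theory gives this for large $n$. We prove it for large $n$ throughout the supercritical phase, in every dimension $d\geq2$, by means of a ratio limit theorem for the difference between this probability and its limit. The proof stretches finite clusters along the axis and adapts Kesten's ratio inequality for self-avoiding walks.
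\end{abstract}

\maketitle

\section{Introduction}

In 1977, Messager and Miracle-Sol\'e \cite{MM} showed that the spin correlations of the Ising model on $\Z^d$ decrease along the coordinate axes. The corresponding statement for percolation is a well-known open problem. Let the edges of $\Z^d$, $d\geq2$, be open independently with probability $p\in(0,1)$, and let $\tau(x):=\PP(0\lra x)$ be the probability that an open path joins $0$ to $x$. The conjecture is that
\begin{equation}\label{e1}
\tau((n+1)\ee_1)\leq\tau(n\ee_1)\qquad(n\geq0),
\end{equation}
where $\ee_1,\ldots,\ee_d$ is the standard basis. (See \cite{KR}, and \cite{CL} for a recent discussion.)

We denote by $C(z)$ the open cluster of $z$, by $\theta:=\PP(|C(0)|=\infty)$ the percolation probability, and by $p_c$ the critical point. For vectors, $|\cdot|$ is the supremum norm, and $\Lambda_r:=\{z:|z|\leq r\}$. The notations $f\ll g$ and $f=O(g)$ both mean that $|f|$ is at most a constant times $g$. These constants, and the positive constants denoted by $c$, may depend on $d$ and $p$.

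De Lima, Procacci and Sanchis \cite{LPS} proved \eqref{e1} for $p$ close to $0$. For every $p<p_c$, the Ornstein--Zernike asymptotics of Campanino, Chayes and Chayes \cite{CCC} and of Campanino and Ioffe \cite{CI} imply \eqref{e1} for large $n$. K\"onig and Richthammer \cite{KR} proved the analogous statement for large $n$ on $G\times\Z$ with $G$ a finite graph. They also observed that \eqref{e1} would follow from the bunkbed conjecture, which Gladkov, Pak and Zimin \cite{GPZ} have since disproved.

Our subject is the supercritical phase, where $\tau(x)$ tends to $\theta^2>0$. Since the infinite cluster is unique,
\begin{equation}\label{e2}
\kappa(x):=\tau(x)-\theta^2=\tau^f(x)+\operatorname{Cov}\big(1_{\{0\lra\infty\}},1_{\{x\lra\infty\}}\big),
\end{equation}
where $\tau^f(x):=\PP(0\lra x,\ |C(0)|<\infty)$ is the finite connection function. For every $p\neq p_c$ there is a number $m=m(p)\in(0,\infty)$, the inverse correlation length, such that
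\begin{equation}\label{e3}
\tau^f(n\ee_1)=e^{-mn+o(n)}\qquad(n\to\infty);
\end{equation}
see \cite{CCGKS} and \cite[Chapters 6 and 8]{G}. Sharp supercritical asymptotics for $\tau^f$ were obtained by Campanino, Ioffe and Louidor \cite{CIL} for $d=2$, and in \cite{BPS,CG} for $d\geq3$ and $p$ close to $1$. It is also shown in \cite{LPS} that $\tau^f(n\ee_1)$ is monotone for $p$ close to $1$. These results concern only the first term on the right of \eqref{e2}, and we are not aware of any $p\in(p_c,1)$ for which \eqref{e1} was known to hold for all large $n$. We prove that it does for all such $p$.

\begin{theorem}\label{T1}
Let $d\geq2$ and $p\in(0,1)\setminus\{p_c\}$, and write $x=(n,y)$ with $y\in\Z^{d-1}$. Then
\begin{equation}\label{e4}
\frac{\tau(x+\ee_1)-\theta^2}{\tau(x)-\theta^2}\to e^{-m}\quad\text{and}\quad\frac{\tau^f(x+\ee_1)}{\tau^f(x)}\to e^{-m}\qquad(n\to\infty,\ |y|/n\to0).
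\end{equation}
Consequently, there are $n_0,\delta_0>0$ such that $\tau(x+\ee_1)<\tau(x)$ whenever $n\geq n_0$ and $|y|\leq\delta_0n$.
\end{theorem}

Thus for each $p\neq p_c$, the inequality \eqref{e1} has at most finitely many exceptions. This falls short of the full conjecture: we say nothing about small $n$ or about $p=p_c$. We obtain Theorem \ref{T1} from an estimate on the exponential scale and an approximate log-convexity.

\begin{theorem}\label{T2}
Let $d\geq2$ and $p\in(0,1)\setminus\{p_c\}$, and let $Z$ be either $\kappa$ or $\tau^f$. There is $\delta_1>0$ such that the following hold as $n\to\infty$, uniformly for $x=(n,y)$ with $|y|\leq\delta_1n$:
\begin{enumerate}[(a)]
\item $\log Z(x)=-mn+O(|y|)+o(n)$;
\item $Z(x+\ee_1)Z(x-\ee_1)\geq\big(1-O(1/n)\big)Z(x)^2$.
\end{enumerate}
\end{theorem}

To deduce Theorem \ref{T1}, let $|y|=o(n)$ and put $\varphi_k:=\log Z(k+1,y)-\log Z(k,y)$. Fix $\varepsilon\in(0,1/2)$ and let $\ell:=\lfloor\varepsilon n\rfloor$. By (b), we have $\varphi_k\geq\varphi_{k-1}-O(1/n)$ for $|k-n|\leq\ell$, so that
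\[\frac1\ell\sum_{k=n-\ell}^{n-1}\varphi_k-O(\varepsilon)\leq\varphi_n\leq\frac1\ell\sum_{k=n}^{n+\ell-1}\varphi_k+O(\varepsilon).\]
Both sums telescope, and by (a) both averages tend to $-m$. Letting $\varepsilon\to0$ gives \eqref{e4}. The last assertion of Theorem \ref{T1} follows because $e^{-m}<1$ and $\kappa>0$.

For the proof of Theorem \ref{T2}, we expand $\kappa(x)$ as a sum of nonnegative terms indexed by finite clusters and by pairs of finite clusters. A typical term has a linear number of places where its clusters consist of a few straight lines. Lengthening or shortening one of these places replaces $x$ by $x\pm\ee_1$ and changes the term by an almost explicit factor, and (b) then follows from the Cauchy--Schwarz inequality.

The passage from a pattern theorem to an inequality like (b), and from there to a ratio limit, is due to Kesten \cite{K}. It was applied to the number of sites in a cluster by Madras \cite{M} and by van der Hofstad and Kager \cite{HK}. Here the quantity to be changed is the position of $x$, so a local modification does not suffice and part of the cluster has to be translated. We must also control the effect of this on the connections to infinity in \eqref{e2}, for which we adapt the slab exploration of Chayes, Chayes and Newman \cite{CCN}.

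\begin{remark}
It also follows from \eqref{e4} that, for each fixed $k\geq1$, the $k$th forward difference of the sequence $\tau(n\ee_1)$ is asymptotic to $(e^{-m}-1)^k\kappa(n\ee_1)$. In particular, the sequence is eventually convex.
\end{remark}

\section{Proof of Theorem \ref{T2}}

Throughout this section, $x=(n,y)$ with $n$ large and $|y|\leq n$, and all estimates are uniform in $y$. Put $\alpha:=\min(p,1-p)$. Besides \eqref{e3}, planar duality and the BK inequality, we use the following standard results.
\begin{enumerate}[(F1)]
\item For $p\neq p_c$, $\PP(0\lra\partial\Lambda_r,\ |C(0)|<\infty)=e^{-mr+o(r)}$ \cite[Theorems 6.10, 6.44, 8.18 and 8.53]{G}.
\item For $p<p_c$, $\PP(|C(0)|\geq s)\ll e^{-cs}$ and $\tau(z)\leq e^{-m|z|}$ \cite[Theorem 6.75 and Proposition 6.47]{G}.
\item For $d=2$ and $p>p_c=1/2$, $m(p)=2m(1-p)$ \cite[Theorem 11.24]{G}.
\item For $d\geq3$ and $p>p_c$, there is $L\geq2$ such that the slab $\{1\leq z_1\leq L\}$ almost surely contains an infinite open cluster \cite{GM}. Moreover, with probability tending to $1$ as $r\to\infty$, any two vertices of $\Lambda_r$ that are joined to $\partial\Lambda_{2r}$ are joined to each other in $\Lambda_{2r}$ \cite[Lemma 7.89]{G}.
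\end{enumerate}
We fix $L$ as in (F4), and take $L=2$ if $p<p_c$ or $d=2$. The case $d=2$, $p>1/2$ will be called the \emph{dual case}, and all other cases \emph{primal}.

\subsection{Proof of (a)}

We begin by writing the covariance in \eqref{e2} as a sum of probabilities. Order the edges lexicographically by their midpoints, and let $t_b$ be the first coordinate of the midpoint of the edge $b$. Let $\PP_b$ be the law of two percolation configurations $\omega,\omega'$ on the edges other than $b$ that agree on the edges $<b$ and are independent on the edges $>b$. Then
\begin{equation}\label{e5}
\kappa(x)=\tau^f(x)+p(1-p)\sum_b\PP_b\big(b\text{ is pivotal for }0\lra\infty\text{ in }\omega\text{ and for }x\lra\infty\text{ in }\omega'\big).
\end{equation}
Indeed, expand $f=1_{\{0\lra\infty\}}$ and $g=1_{\{x\lra\infty\}}$ in the orthonormal basis
\[\chi_S:=\prod_{b\in S}\frac{\omega_b-p}{\sqrt{p(1-p)}}\qquad(S\text{ a finite set of edges}).\]
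The indicator that $b$ is pivotal for $f$ equals $(p(1-p))^{-1/2}\sum_{S\ni b}\hat f(S)\chi_{S\setminus\{b\}}$, and likewise for $g$. Hence the contribution of $b$ to \eqref{e5} is $\sum_{\max S=b}\hat f(S)\hat g(S)$, and these contributions add up to $\operatorname{Cov}(f,g)$.

Next we split the events in \eqref{e5} according to certain finite clusters. A \emph{diagram} for $x$ is either \emph{single}, consisting of one finite connected graph $A$, or \emph{double}, consisting of an edge $b$ and two finite connected graphs $A,A'$. Double diagrams are used only when $p>p_c$. Each diagram has a \emph{cylinder event}, which prescribes the states of finitely many edges, and a \emph{side condition}. In the primal case the graphs are subgraphs of $\Z^d$, as follows.
\begin{itemize}
\item In a single diagram, $A$ contains $0$ and $x$. The cylinder event is that $A$ is an open cluster: its edges are open, and all other edges touching it are closed. There is no side condition.
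\item In a double diagram, $0\in A$, $x\in A'$, and each of $A,A'$ contains exactly one endpoint of $b$. The cylinder event is that $A$ and $A'$ are clusters of $\omega$ and $\omega'$, respectively, with $b$ deleted. The side condition is that the endpoint of $b$ outside $A$ lies in an infinite cluster of $\omega$, and the endpoint outside $A'$ lies in an infinite cluster of $\omega'$.
\end{itemize}
In the dual case the graphs are subgraphs of the dual lattice. We identify each edge with its dual, and ``open'' means dual-open, so that the open edges form a subcritical percolation.
\begin{itemize}
\item In a single diagram, $A$ has a bounded face containing both $0$ and $x$. The cylinder event is that $A$ is an open cluster. The side condition is that no open circuit inside this face surrounds $0$ or $x$.
\item In a double diagram, $A$ has a circuit around $0$, $A'$ has a circuit around $x$, and all such circuits use $b$. The cylinder event is that $A$ and $A'$ are the clusters of $b$ in $\omega$ and $\omega'$ when $b$ is declared open. The side condition is that no open circuit of $\omega$ disjoint from $A$ surrounds $0$, and no open circuit of $\omega'$ disjoint from $A'$ surrounds $x$.
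\end{itemize}

The \emph{weight} $W(\Gamma)$ of a single diagram $\Gamma$ is the probability of its cylinder event. For a double diagram it is $p(1-p)$ times the $\PP_b$-probability of that event. Let $\D(x)$ be the set of diagrams of positive weight. For $\Gamma\in\D(x)$, let $\Psi(\Gamma)\in[0,1]$ be the conditional probability of the side condition given the cylinder event. Then
\begin{equation}\label{e6}
\kappa(x)=\sum_{\Gamma\in\D(x)}W(\Gamma)\Psi(\Gamma),
\end{equation}
and the single diagrams contribute exactly $\tau^f(x)$. In the primal case this is immediate from \eqref{e5}. In the dual case we use two facts: $C(0)$ is finite exactly when an open dual circuit surrounds $0$, and two vertices in finite clusters are connected exactly when no such circuit separates them. For a single diagram, $A$ is then the innermost dual cluster surrounding $0$.

A \emph{level} is the set of all vertices with a given first coordinate, in the dual lattice in the dual case. The \emph{size} of a level $H$ in a diagram is $|A\cap H|+|A'\cap H|$, where $A'$ is omitted for single diagrams. We first show that most levels have bounded size, by a block argument in the manner of Kesten and Zhang \cite{KZ}.

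\begin{lemma}\label{L1}
In the primal case, for all $M,\gamma>0$ there is $K$ such that, for large $n$,
\[\PP\big(|C(0)|<\infty\text{ and at least }\gamma n\text{ levels contain more than }K\text{ vertices of }C(0)\big)\leq e^{-Mn}.\]
\end{lemma}

\begin{proof}
For $p<p_c$ this follows from (F2), so let $d\geq3$ and $p>p_c$. Tile $\Z^d$ by the blocks $(2R+1)z+\Lambda_R$, $z\in\Z^d$. Call $z=0$ \emph{good} if each of the $2d$ adjacent blocks has a vertex joined to $\partial\Lambda_{6R+2}$, and any two vertices of $\Lambda_{3R+1}$ that are joined to $\partial\Lambda_{6R+2}$ are joined in $\Lambda_{6R+2}$. Define goodness of the other $z$ by translation. By (F4), the probability $\rho$ of being bad tends to $0$ as $R\to\infty$. Sites at mutual distance at least $7$ are independent, so $s$ given sites are all bad with probability at most $\rho^{s/7^d}$.

On the event in question, let $U$ be the finite connected set of those $z$ whose block meets $C(0)$. Let $\partial U$ be the set of sites of $U$ adjacent to the infinite component of $\Z^d\setminus U$. The diameter of $C(0)$ is at least $\gamma n-1$, so for large $n$ every neighbor of a good site of $U$ is in $U$. Thus all sites of $\partial U$ are bad. The set $\partial U$ is connected when diagonal neighbors are allowed \cite[Lemma 2.1]{DP}. It meets the first axis on both sides of the origin, so it contains a site $t\ee_1$ with $0\leq t<|\partial U|$. There are therefore $e^{O(s)}$ possibilities for $\partial U$ with $s$ sites. Fixing $R$ large, we find that the event occurs together with $|\partial U|>(M+1)n$ with probability at most $e^{-Mn}$.

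Suppose now that $|\partial U|\leq(M+1)n$, and let $s_j$ be the number of sites of $\partial U$ with first coordinate $j$. A site $z\in U$ is determined by the last sites of $U$ on the lines $z+\Z\ee_2$ and $z+\Z\ee_3$, and both of these lie in $\partial U$. So $U$ has at most $s_j^2$ sites with first coordinate $j$. Each of the $2R+1$ corresponding levels contains at most $(2R+1)^{d-1}s_j^2$ vertices of $C(0)$. Since $\sum_js_j\leq(M+1)n$, fewer than $\gamma n$ levels contain more than $K$ vertices once $K$ is large.
\end{proof}

\begin{lemma}\label{L2}
The total weight of $\D(x)$ is at most $e^{-mn+o(n)}$. Moreover, there is $K$ such that all diagrams, apart from a set of total weight $O(e^{-2mn})$, have at most $n/1000$ levels of size greater than $K$ and, in the dual case, are contained in $\Lambda_{Kn}$.
\end{lemma}

\begin{proof}
Consider first the primal case. For single diagrams the claims follow from (F1) and Lemma \ref{L1}. The double diagrams with a given $b$ have total weight at most $\PP_b(E_b)$, where $E_b$ is the event that the cluster $A$ of $0$ in $\omega$ and the cluster $A'$ of $x$ in $\omega'$ are finite and touch $b$. Deleting $b$ amounts to conditioning it to be closed, so (F1) and Lemma \ref{L1} apply to each of these clusters at the cost of a factor $1/(1-p)$. By (F1), the edges $b$ not contained in $\Lambda_{4n}$ contribute $O(e^{-3mn})$ in total. There are $O(n^d)$ other edges, so Lemma \ref{L1} with $M=3m$ gives the second claim.

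For the first claim, fix $\varepsilon>0$ and put $k:=\lfloor t_b\rfloor$. If $k\leq0$ or $k\geq(1-2\varepsilon)n$, then applying (F1) to $A'$ or to $A$ gives
\begin{equation}\label{e7}
\PP_b(E_b)\leq e^{-m(1-2\varepsilon)n+o(n)}.
\end{equation}
Otherwise, by Lemma \ref{L1} and outside an event of probability $O(e^{-2mn})$, there is $j\in[k+2,k+2+\varepsilon n]$ such that $A'$ has at most $K_\varepsilon$ vertices in the level $\{z_1=j\}$. In that case the cluster of $x$ in the restriction of $\omega'$ to $\{z_1\geq j\}$ is finite and has between $1$ and $K_\varepsilon$ vertices in this level. This last event involves only edges $>b$, so it is independent of $\omega$. Its probability is at most $(1-p)^{-K_\varepsilon}e^{-m(n-j)+o(n)}$, because closing at most $K_\varepsilon$ further edges produces a finite cluster of the whole lattice. The probability that $A$ is finite and touches $b$ is at most $e^{-mk+o(n)}$. Multiplying and summing over $j$ gives \eqref{e7} again. As $\varepsilon$ is arbitrary, the first claim follows.

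In the dual case, a connected graph with $s$ vertices that surrounds a point lies within distance $s$ of it. So by (F2), the diagrams in which $A$ or $A'$ has exactly $s$ vertices have total weight $O(s^2e^{-cs})$. We may thus assume that both have $O(n)$ vertices, which gives the second claim.

For the first claim in the dual case, note that a circuit around $0$ contains a vertex $u=(-i-\frac12,\frac12)$ with $i\geq0$. Similarly, a circuit around $x$ contains a vertex $v=x+(i'+\frac12,\frac12)$ with $i'\geq0$. By (F2) and (F3), two dual vertices at distance $r$ are connected with probability at most $e^{-mr/2}$. In a single diagram some such $u$ and $v$ lie on a common circuit, so by the BK inequality the single diagrams have total weight at most $\sum_{u,v}e^{-m|u-v|}\ll e^{-mn}$.

In a double diagram, two edge-disjoint open paths of $\omega$ join some $u$ to the endpoints of $b$. By the BK inequality, the probability of this, summed over $u$ and over all $b$ with $t_b=t$, is $O\big((1+|t|)e^{-m\max(t,0)}\big)$. If $t\leq n-3$, then two edge-disjoint open paths of $\omega'$ also join some $v$ to the first level to the right of $t+1$, using only edges $>b$. This event is independent of $\omega$ and has probability $O\big((n-t)^2e^{-m(n-t)}\big)$. Hence the double diagrams have total weight
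\[\ll\sum_{t\in\frac12\Z}(n+|t|)^3e^{-m\max(t,0)-m\max(n-t,0)}\ll n^4e^{-mn}.\qedhere\]
\end{proof}

By \eqref{e6} and Lemma \ref{L2}, we have $\tau^f(x)\leq\kappa(x)\leq e^{-mn+o(n)}$. For the lower bound we work in $\Z^d$ and fix a shortest path $\pi$ from $n\ee_1$ to $x$. Given a configuration in which $C(0)$ is finite and contains $n\ee_1$, open the edges of $\pi$, and close all other edges that touch $\pi$ and are not in $C(0)$. The cluster of $0$ is now finite and contains $x$. Only edges touching $\pi$ were changed, so $\tau^f(x)\geq\alpha^{2d(d|y|+1)}\tau^f(n\ee_1)$. In view of \eqref{e3}, this proves (a), even for $|y|\leq n$.

\subsection{Proof of (b)}

We treat $Z=\kappa$. For $Z=\tau^f$, restrict all sums to single diagrams.

Fix $K$ as in Lemma \ref{L2}, and call a level \emph{thin} if its size is at most $K$. Call a level \emph{straight} if every vertex of $A$ in it lies on exactly two edges of $A$, both parallel to $\ee_1$, and the same holds for $A'$. A \emph{run} is a maximal sequence of consecutive straight levels, and its \emph{length} is the number of these levels. Within a run, $A$ and $A'$ are unions of parallel lines. So all levels of a run have the same size, and we may speak of thin runs.

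The \emph{marks} of a diagram are the first coordinates of $0$ and $x$, together with $t_b$ if the diagram is double. Distances between levels and marks are measured along the first axis. The \emph{windows} are the intervals $(kn/100,(k+1)n/100)$, $0\leq k<100$. Given $\delta>0$, call a diagram \emph{typical} if it has the properties in Lemma \ref{L2} and every window contains at least $\delta n$ thin runs of length $L$. The next lemma is our version of Kesten's pattern theorem.

\begin{lemma}\label{L3}
There is $\delta>0$ such that the atypical diagrams have total weight $O(e^{-(m+c)n})$.
\end{lemma}

\begin{proof}
Fix a window $J$. Let $\mathcal B$ be the set of diagrams that have the properties in Lemma \ref{L2} but fewer than $\delta n$ thin runs of length $L$ in $J$. It suffices to bound the total weight $W(\mathcal B)$.

Call the gap between two consecutive levels \emph{eligible} if both levels are thin, lie in $J$, and are at distance more than $2$ from the marks. Each $\Gamma\in\mathcal B$ has at least $n/200$ eligible gaps, and each of them is crossed by an edge of $A\cup A'$. Choose $j:=\lceil\delta n\rceil$ eligible gaps, and perform the following operation at each of them.

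Translate everything to the right of the gap by $(L+2)\ee_1$, and replace each edge of $A$ or $A'$ that crossed the gap by a straight path through the $L+2$ new levels. In the first and in the last new level, take the vertex $v$ of $A\cup A'$ with the largest second coordinate, breaking ties lexicographically. Add the edge from $v$ to $v+\ee_2$ to each of the graphs $A,A'$ that contains $v$. The $L$ middle levels now form a thin run of length $L$.

We have only subdivided edges and added pendant edges, so the result is a diagram $\widetilde\Gamma$ for $x+(L+2)j\ee_1$. It has positive weight. To check this for a double diagram, note that positivity means the following: an edge $<b$ that belongs to one of $A,A'$ and touches the other belongs to both. Our operation preserves this property. The prescriptions outside the chosen gaps are merely translated, keeping their order relative to $b$, and each insertion creates $O(KL)$ new ones. Hence $W(\widetilde\Gamma)\geq\beta^jW(\Gamma)$, where $\beta\in(0,1)$ does not depend on $\delta$.

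The diagram $\widetilde\Gamma$ and the set of its $j$ new runs determine $\Gamma$ and the chosen gaps. The new runs lie in the interval obtained by extending $J$ to the right by $(L+2)j$. This interval contains at most $4j$ thin runs of length $L$: the $j$ new ones, at most $2j$ next to the inserted levels, and fewer than $j$ inherited from $\Gamma$. So each $\widetilde\Gamma$ arises at most $2^{4j}$ times, and Lemma \ref{L2} gives
\[\left(\frac{n}{200j}\right)^j\beta^jW(\mathcal B)\leq\binom{\lceil n/200\rceil}{j}\beta^jW(\mathcal B)\leq16^je^{-mn+o(n)}.\]
For $\delta=\beta/10^4$ this yields $W(\mathcal B)\leq e^{-\delta n}e^{-mn+o(n)}$.
\end{proof}

Fix this $\delta$ and put $N:=n/10$. We use the same $N$ for diagrams in $\D(x-\ee_1)$, $\D(x)$ and $\D(x+\ee_1)$, whose second marks are $n-1$, $n$ and $n+1$. Call a run \emph{free} if it is thin, lies between the first two marks, and is at distance at least $N$ from all marks.

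For a free run $i$ of $\Gamma$, let $\Gamma+i$ be the diagram obtained by lengthening $i$ by one level and translating everything to its right by $\ee_1$. If $i$ has length at least $2$, define $\Gamma-i$ by shortening it in the same way. These operations are inverse to each other, and $i$ remains free under both. Lengthening adds the prescriptions inside one straight level and in one gap between straight levels. Therefore
\begin{equation}\label{e8}
W(\Gamma+i)=q_iW(\Gamma),\qquad\alpha^{2dK}\leq q_i\leq1,
\end{equation}
where $q_i$ depends only on the cross-sections of $A$ and $A'$ in the run and on the side of $b$ on which it lies. In particular, $q_i$ does not depend on the lengths of the runs. We now show that $\Psi$ hardly changes.

\begin{lemma}\label{L4}
If $\Gamma\in\D(x)$ is typical and $i$ is a free run of $\Gamma$, then $|\Psi(\Gamma\pm i)-\Psi(\Gamma)|\ll e^{-cn}$ whenever $\Gamma\pm i$ is defined.
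\end{lemma}

\begin{proof}
Condition on the cylinder event. In each of $\omega,\omega'$, the edges whose states are not prescribed are independent and have their usual law. Call a vertex \emph{frozen} in $\omega$ if it belongs to $A$, or lies to the left of $t_b$ and belongs to $A'$. Define frozen vertices in $\omega'$ by exchanging $A$ and $A'$. At distance more than $1$ from $t_b$, and everywhere for a single diagram, an edge is prescribed exactly when it touches a frozen vertex, and a prescribed open edge has both endpoints frozen.

\emph{The dual case.} Let $\Psi_0$ be the conditional probability that the side condition holds after all unprescribed edges touching the levels of $i$ are closed. This is the same for $\Gamma$ and $\Gamma\pm i$, since the modified configurations then differ only by a stretching of the plane.

If closing these edges affects the side condition, then one of them lies on an open circuit around $0$ or $x$ that does not use $b$. Consider the maximal arc of unprescribed edges of this circuit that contains it. Either the arc is the whole circuit, or it ends at a vertex of the diagram within distance $1$ of $t_b$. In both cases the arc has $s\geq N-2$ vertices and comes within distance $s$ of $\Lambda_{Kn+1}$. By (F2), such an open arc exists with probability $\ll\sum_{s\geq N-2}(n+s)^2e^{-cs}$. So $\Psi-\Psi_0$ is exponentially small in $n$ for both $\Gamma$ and $\Gamma\pm i$.

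\emph{The primal case.} Single diagrams have $\Psi=1$, so let $\Gamma$ be double. Then $d\geq3$ and $p>p_c$. Some window lies between $t_b$ and the run $i$, at distance more than $2$ from both. Let $\Sigma_1,\ldots,\Sigma_r$, with $r\geq\delta n$, be thin runs of length $L$ in this window, regarded as slabs of $\Z^d$. We number them, and use the words ``before'' and ``first'', according to the direction from $b$ toward $i$.

Let $\omega_k$ be obtained from $\omega$ by closing all unprescribed edges with no endpoint before $\Sigma_k$, and define $\omega'_k$ likewise. Let $\Psi_0$ be the conditional probability that $(\omega_r,\omega'_r)$ satisfies the side condition. Again $\Psi_0$ is the same for $\Gamma$ and $\Gamma\pm i$, since changing the length of $i$ only changes the lengths of prescribed open paths. It suffices to prove that $\Psi-\Psi_0\ll e^{-cn}$. The argument below applies equally to $\Gamma$ and to $\Gamma\pm i$.

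Let $u$ be the endpoint of $b$ outside $A$, and let $C_k$ be its cluster in $\omega_k$. Let $V_k$ be the set of unfrozen vertices of $C_k$ in the first level of $\Sigma_k$. These are the only unfrozen vertices of $C_k$ that are not before $\Sigma_k$. So every open edge of $\omega$ leaving $C_k$ starts in $V_k$, and it lies in $\Sigma_k$ because $L\geq2$. Let $E_k$ be the event that $C_k$ is finite and $V_k\neq\emptyset$. Then $E_{k+1}\subseteq E_k$, and $E_r$ occurs whenever $u$ is joined to infinity in $\omega$ but not in $\omega_r$.

We claim that $E_{k+1}$ has conditional probability at most $1-c$ given $E_k$. For unconditioned percolation in a slab of $L$ levels, consider the events that the individual vertices of the first level are joined to infinity in the slab. By (F4) they have a common positive probability. Their covariances tend to $0$ with the distance, since product measures are mixing. By Chebyshev's inequality there is therefore $K'$ such that any set of at least $K'$ of these vertices fails to be joined to infinity in the slab with probability at most $\frac12(1-p)^{2dKL}$.

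The unprescribed edges of $\Sigma_k$ are independent of $\omega_k$, and at most $2dKL$ edges of $\Sigma_k$ are prescribed. Conditioning that many edges to be closed multiplies probabilities by at most $(1-p)^{-2dKL}$. So if $|V_k|\geq K'$, then with probability at least $1/2$ the set $V_k$ is joined to infinity by unprescribed open edges of $\Sigma_k$, and $C_{k+1}$ is infinite. If $|V_k|<K'$, then with probability at least $(1-p)^{2dK'}$ all edges of $\Sigma_k$ touching $V_k$ are closed, and $V_{k+1}$ is empty. This proves the claim.

Thus $E_r$ has probability at most $(1-c)^{r-1}$. The same bound holds for $\omega'$, and the lemma follows.
\end{proof}

It remains to compare the sums \eqref{e6} at $x-\ee_1$, $x$ and $x+\ee_1$. For a diagram $\Gamma$, let $I(\Gamma)$ be the number of its free runs of length at least $2$, and let $Q(\Gamma)$ be the sum of $q_i$ over all its free runs. At least one window is at distance $N$ or more from all marks. So for typical $\Gamma$,
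\begin{equation}\label{e9}
I(\Gamma)\geq\delta n\quad\text{and}\quad Q(\Gamma)\geq\alpha^{2dK}\delta n.
\end{equation}
In passing from $\Gamma$ to $\Gamma\pm i$, the distance from a run to a mark changes by at most $1$. Hence at most two runs on each side of each mark can become free, and
\begin{equation}\label{e10}
I(\Gamma+i)\leq I(\Gamma)+13,\qquad Q(\Gamma-i)\leq Q(\Gamma)+13.
\end{equation}

Let $\eta\ll e^{-cn}$ be the bound in Lemma \ref{L4}, and put $w(\Gamma):=W(\Gamma)\max(\Psi(\Gamma)-\eta,0)$. Write $\sum^*$ for a sum over the typical $\Gamma\in\D(x)$. By Lemmas \ref{L2} and \ref{L3}, we have $\sum^*w(\Gamma)\geq\kappa(x)-O(e^{-(m+c)n})$. By (a), we can choose $\delta_1>0$ so small that, for $|y|\leq\delta_1n$,
\begin{equation}\label{e11}
{\sum}^*w(\Gamma)\geq\big(1-O(1/n)\big)\kappa(x).
\end{equation}

Each $\widetilde\Gamma\in\D(x+\ee_1)$ can be written as $\Gamma+i$ in exactly $I(\widetilde\Gamma)$ ways. So by \eqref{e8}, \eqref{e10} and Lemma \ref{L4},
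\[\kappa(x+\ee_1)\geq\sum_{\Gamma\in\D(x)}\ \sum_{i\text{ free}}\frac{W(\Gamma+i)\Psi(\Gamma+i)}{I(\Gamma+i)}\geq{\sum}^*w(\Gamma)\frac{Q(\Gamma)}{I(\Gamma)+13}.\]
In the other direction, we divide the term of each $\widetilde\Gamma\in\D(x-\ee_1)$ among its free runs $i$, in the proportions $q_i/Q(\widetilde\Gamma)$, and substitute $\Gamma=\widetilde\Gamma+i$. This gives
\[\kappa(x-\ee_1)\geq\sum_{\Gamma\in\D(x)}\ \sum_{\substack{i\text{ free}\\ \text{of length}\,\geq2}}\frac{W(\Gamma)\Psi(\Gamma-i)}{Q(\Gamma-i)}\geq{\sum}^*w(\Gamma)\frac{I(\Gamma)}{Q(\Gamma)+13}.\]
Finally, the Cauchy--Schwarz inequality, \eqref{e9} and \eqref{e11} yield
\[\kappa(x+\ee_1)\kappa(x-\ee_1)\geq\left({\sum}^*w(\Gamma)\sqrt{\frac{I(\Gamma)}{I(\Gamma)+13}\cdot\frac{Q(\Gamma)}{Q(\Gamma)+13}}\,\right)^2\geq\big(1-O(1/n)\big)\kappa(x)^2.\]
This is (b), and Theorem \ref{T2} is proved.

\begin{remark}
The argument depends on the fact that most levels of a long cluster have bounded size. This is why we passed to the dual lattice in the plane, where a long finite supercritical cluster is wide but its boundary is thin. No such property is expected at $p_c$. The proof also gives no explicit value of $n_0$, since it uses \eqref{e3} without a rate of convergence.
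\end{remark}

\begin{thebibliography}{99}

\bibitem{BPS} G.~A.~Braga, A.~Procacci, R.~Sanchis. \textit{Ornstein--Zernike behavior for the Bernoulli bond percolation on $\Z^d$ in the supercritical regime}, Commun.~Pure Appl.~Anal. 3 (2004), 581--606.

\bibitem{CCC} M.~Campanino, J.~T.~Chayes, L.~Chayes. \textit{Gaussian fluctuations of connectivities in the subcritical regime of percolation}, Probab.~Theory Related Fields 88 (1991), 269--341.

\bibitem{CG} M.~Campanino, M.~Gianfelice. \textit{On the Ornstein--Zernike behaviour for the Bernoulli bond percolation on $\Z^d$, $d\geq3$, in the supercritical regime}, J.~Stat.~Phys. 145 (2011), 1407--1422.

\bibitem{CI} M.~Campanino, D.~Ioffe. \textit{Ornstein--Zernike theory for the Bernoulli bond percolation on $\Z^d$}, Ann.~Probab. 30 (2002), 652--682.

\bibitem{CIL} M.~Campanino, D.~Ioffe, O.~Louidor. \textit{Finite connections for supercritical Bernoulli bond percolation in 2D}, Markov Process.~Related Fields 16 (2010), 225--266.

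\bibitem{CL} A.~M.~Campos, B.~N.~B.~de Lima. \textit{The probability of connection between two vertices cannot be monotone with the distance for Bernoulli percolation on transitive graphs}, arXiv:2601.00291.

\bibitem{CCGKS} J.~T.~Chayes, L.~Chayes, G.~R.~Grimmett, H.~Kesten, R.~H.~Schonmann. \textit{The correlation length for the high-density phase of Bernoulli percolation}, Ann.~Probab. 17 (1989), 1277--1302.

\bibitem{CCN} J.~T.~Chayes, L.~Chayes, C.~M.~Newman. \textit{Bernoulli percolation above threshold: an invasion percolation analysis}, Ann.~Probab. 15 (1987), 1272--1287.

\bibitem{DP} J.-D.~Deuschel, A.~Pisztora. \textit{Surface order large deviations for high-density percolation}, Probab.~Theory Related Fields 104 (1996), 467--482.

\bibitem{GPZ} N.~Gladkov, I.~Pak, A.~Zimin. \textit{The bunkbed conjecture is false}, arXiv:2410.02545.

\bibitem{G} G.~R.~Grimmett. \textit{Percolation}, 2nd ed., Grundlehren der mathematischen Wissenschaften 321, Springer, Berlin, 1999.

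\bibitem{GM} G.~R.~Grimmett, J.~M.~Marstrand. \textit{The supercritical phase of percolation is well behaved}, Proc.~Roy.~Soc.~London Ser.~A 430 (1990), 439--457.

\bibitem{HK} R.~van der Hofstad, W.~Kager. \textit{Pattern theorems, ratio limit theorems and Gumbel maximal clusters for random fields}, J.~Stat.~Phys. 130 (2008), 503--522.

\bibitem{K} H.~Kesten. \textit{On the number of self-avoiding walks}, J.~Math.~Phys. 4 (1963), 960--969.

\bibitem{KZ} H.~Kesten, Y.~Zhang. \textit{The probability of a large finite cluster in supercritical Bernoulli percolation}, Ann.~Probab. 18 (1990), 537--555.

\bibitem{KR} P.~K\"onig, T.~Richthammer. \textit{Monotonicity properties for Bernoulli percolation on layered graphs -- a Markov chain approach}, arXiv:2207.13173.

\bibitem{LPS} B.~N.~B.~de Lima, A.~Procacci, R.~Sanchis. \textit{A remark on monotonicity in Bernoulli bond percolation}, J.~Stat.~Phys. 160 (2015), 1244--1248.

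\bibitem{M} N.~Madras. \textit{A pattern theorem for lattice clusters}, Ann.~Comb. 3 (1999), 357--384.

\bibitem{MM} A.~Messager, S.~Miracle-Sol\'e. \textit{Correlation functions and boundary conditions in the Ising ferromagnet}, J.~Stat.~Phys. 17 (1977), 245--262.

\end{thebibliography}
\end{document}
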